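\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\gld}{\operatorname{gl.dim}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
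\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bil}[1]{\langle #1\rangle}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}

\begin{document}

\title{A direct proof that tubular Jacobian algebras are tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiss and Gonz\'alez-Silva proved that the endomorphism algebra of a basic
cluster tilting object in a tubular cluster category is a finite dimensional
Jacobian algebra, tame of polynomial growth. We give a short proof which treats
all weight types and all cluster tilting objects at once, and uses neither
Galois coverings nor mutation of quivers with potential. The one-parameter
families are written down explicitly, and at most $2d$ of them are needed in
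dimension $d$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\XX$ be a weighted projective line~\cite{GeLe} of tubular type, that is,
with weights $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. The orbit category
$\cC_\XX=\cD^b(\coh\XX)/\bil{\tau^{-1}[1]}$ is called a tubular cluster
category. It is triangulated by~\cite{Ke}, its structure was studied
in~\cite{BaKuLe}, and it categorifies a tubular cluster algebra~\cite{BaGe}.
The purpose of this note is to give a simple proof of the following result.
Its first assertion is the main theorem of Geiss and
Gonz\'alez-Silva~\cite{GeGo}; the explicit bounds come out of our proof.

\begin{theorem}\label{thm:main}
Let $T$ be a basic cluster tilting object in a tubular cluster category
$\cC_\XX$ over an algebraically closed field $K$. Then
$\Lam=\End_{\cC_\XX}(T)$ is a finite dimensional Jacobian algebra, and it is
tame of polynomial growth.

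More precisely, for each $d\geq 1$ there are at most $2d$ one-parameter
families which contain all indecomposable $\Lam$-modules of dimension $d$, with
the exception of $O(d^2)$ isomorphism classes.
\end{theorem}

The proof in~\cite{GeGo}, the only one we know of, reduces the problem to one
algebra for each weight type. The reduction uses the compatibility of cluster
tilting mutation with mutation of quivers with potential, the connectedness of
the exchange graph~\cite{BaKuLe}, and a refinement of the mutation invariance
of representation type~\cite{GeLaSc}. For each of the four algebras a Galois
covering is then constructed and checked to be iterated tubular, and a theorem
of Dowbor and Skowro\'nski is applied. The Jacobian presentation is taken from
Keller's work on deformed Calabi--Yau completions~\cite{Ke2}.

We use none of these steps. Every indecomposable $\Lam$-module has the form
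$\Hom_{\cC_\XX}(T,X)$ for an indecomposable sheaf $X$. A suitable
autoequivalence turns $X$ into a sheaf of finite length. It replaces $T$ by
another sheaf $T'$, but it does not change the algebra or the module. Over the
affine curve of ordinary points of $\XX$ the sheaf $T'$ is free, and the fibres
of its dual are the modules we are looking for. Their dimension is the rank of
$T'$, which is the value of a fixed norm at a point of $\ZZ^2$. So counting
families amounts to counting lattice points on a polygon.

Only two facts special to the tubular case enter, and both are classical
statements about $\coh\XX$: tubular mutations are autoequivalences of the
derived category, and the Euler form is positive semidefinite. They are
recalled in Section~\ref{ssec:tub}.

Several ideas are borrowed. It is remarked in the introduction of~\cite{GeGo}
that tameness is to be expected from the description of $\cC_\XX$ as an orbit
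category; our proof makes this expectation precise. Reducing sheaves to sheaves
of finite length is the method of Lenzing and Meltzer~\cite{LeMe}, modelled on
Atiyah's work on elliptic curves. Barot, Kussin and Lenzing observed
in~\cite[Sec.~4]{BaKuLe} that each tubular family of $\cC_\XX$ can play the
role of the sheaves of finite length, and that all morphisms from vector
bundles to such sheaves have degree zero. The Jacobian presentation is a
special case of~\cite[Thm.~6.12]{Ke2}. In Section~\ref{sec:jac} we derive it
by a short calculation, so that it need not be quoted. The further results
of~\cite{GeGo} on non-degeneracy and mutation of the potentials are not part
of Theorem~\ref{thm:main}, and we do not reprove them.

\section{Preliminaries}
\subsection{Tame algebras and Jacobian algebras}
Modules are finite dimensional right modules unless stated otherwise, and
$D=\Hom_K(-,K)$.

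\begin{definition}
A \emph{one-parameter family} for a finite dimensional algebra $\Lam$ is a
$K[y]$-$\Lam$-bimodule $B$ which is free of finite rank over $K[y]$. It
\emph{contains} the modules isomorphic to $B/(y-\lam)B$ for some $\lam\in K$.
The algebra $\Lam$ is \emph{tame of polynomial growth} if, for each $d$, all
but finitely many isomorphism classes of indecomposable modules of dimension
$d$ are contained in a set of families whose cardinality is bounded by a
polynomial in $d$.
\end{definition}

Dualizing over $K[y]$ shows that this notion is left-right symmetric. Some
authors allow no exceptions. Since any module $M$ is contained in the constant
family $K[y]\otimes_K M$, Theorem~\ref{thm:main} covers that convention too.

Let $Q$ be a quiver without loops and oriented $2$-cycles, and $W$ a linear
combination of oriented cycles. For an arrow $\alpha$, the cyclic derivative
$\partial_\alpha$ sends a cycle $w$ to $\sum_{w=u\alpha u'}u'u$. The
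\emph{Jacobian algebra} $\cP(Q,W)$ is the quotient of the complete path algebra
by the closed ideal generated by all $\partial_\alpha W$, see~\cite{DWZ}.

\subsection{Coherent sheaves}\label{ssec:coh}
We recall some basic facts from~\cite{GeLe}. The category $\cH=\coh\XX$ is
hereditary and Hom-finite, and it has an autoequivalence $\tau$ with
$\Ext^1_\cH(X,Y)\cong D\Hom_\cH(Y,\tau X)$. Thus every indecomposable object of
$\cD=\cD^b(\cH)$ is a shift of a sheaf, $\tau[1]$ is a Serre functor of $\cD$,
and the Euler form $\bil{X,Y}=\dim\Hom_\cH(X,Y)-\dim\Ext^1_\cH(X,Y)$ satisfies
$\bil{Y,X}=-\bil{X,\tau Y}$.

Rank and degree define a linear map $\nu=(\rk,\deg)\colon K_0(\cH)\to\ZZ^2$
whose image spans $\RR^2$, and $\nu(X)\neq0$ for each non-zero sheaf $X$. Every
sheaf is the direct sum of a vector bundle and a sheaf of finite length, and
the latter are the sheaves of rank zero. The functor $\tau$ preserves ranks
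and supports.

An indecomposable sheaf $Z$ of finite length is supported at one point of
$\PP^1$. The sheaves at a point of weight $m$ form a standard tube of rank $m$,
so there are $m$ indecomposable ones of each length. If $Z$ has length $l$,
then
\begin{equation}\label{eq:tube}
\bil{Z,Z}\in\{0,1\}\qquad\text{and}\qquad
\sum_{j=0}^{m-1}\bil{Y,\tau^jZ}=l\cdot\rk Y\quad\text{for all }Y\in\cH.
\end{equation}
Points of weight $1$ are called \emph{ordinary}, the others
\emph{exceptional}. In our case all weights are at most $6$, and the weights of
the exceptional points add up to at most $11$.

Choose the coordinate $x$ on $\PP^1$ such that $\infty$ is exceptional. The
ordinary points form an affine curve $U=\Spec R$ with $R=K[x,f^{-1}]$ for some
non-zero polynomial $f$. Restriction to $U$ sends a sheaf $Y$ to a finitely
generated $R$-module $Y(U)$ of the same rank, which is free if $Y$ has no
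non-zero summand of finite length supported in $U$. For $\lam\in U$ let
$Z_{\lam,l}$ be the indecomposable sheaf of length $l$ at $\lam$. Then
$\tau Z_{\lam,l}\cong Z_{\lam,l}$ and, naturally in $Y$,
\begin{equation}\label{eq:local}
\Hom_\cH(Y,Z_{\lam,l})\cong\Hom_R\bigl(Y(U),R/(x-\lam)^l\bigr).
\end{equation}

\subsection{The tubular case}\label{ssec:tub}
The following is due to Lenzing and Meltzer~\cite{LeMe,Me,LeMe2}; for~(b) see
also~\cite[Sec.~5.1]{Ri}.

\begin{thm}\label{thm:LM}
Let $\XX$ be of tubular type.
\begin{itemize}
\item[(a)] For each $g\in\SL_2(\ZZ)$ there is a $K$-linear triangle
autoequivalence $\Phi$ of $\cD$ with $\nu(\Phi Y)=g\,\nu(Y)$ for all $Y\in\cD$.
\item[(b)] We have $\bil{z,z}\geq0$ for all $z\in K_0(\cH)$.
\end{itemize}
\end{thm}

To explain~(a): the twist by a line bundle of degree one acts on rank and
degree by $(r,e)\mapsto(r,e+r)$, the tubular mutation along the $\tau$-orbit of
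$\cO$ acts by $(r,e)\mapsto(r-e,e)$, and these two maps generate $\SL_2(\ZZ)$.

\subsection{The cluster category}\label{ssec:clu}
Put $F=\tau^{-1}[1]$ and $\cC=\cC_\XX$. This category has the same objects as
$\cD$, and $\Hom_\cC(X,Y)=\bigoplus_{i\in\ZZ}\Hom_\cD(X,F^iY)$. It is
triangulated, with shift induced by $[1]$, see~\cite{Ke}. In $\cC$ we have
$Y[k]\cong\tau^kY$, so each object is isomorphic to a sheaf. For sheaves $X,Y$
only the degrees $0$ and $1$ contribute:
\begin{equation}\label{eq:hom}
\Hom_\cC(X,Y)=\Hom_\cH(X,Y)\oplus\Ext^1_\cH(X,\tau^{-1}Y).
\end{equation}
A $K$-linear triangle autoequivalence of $\cD$ commutes up to isomorphism with
the shift and with the Serre functor, hence with $F$. So it induces a
$K$-linear autoequivalence of $\cC$.

The cluster tilting objects of $\cC$ are the tilting
sheaves~\cite[Prop.~2.3]{BaKuLe}. From now on we fix a basic tilting sheaf
$T=T_1\oplus\cdots\oplus T_n$ with indecomposable summands $T_i$, and we put
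\[
A=\End_\cH(T),\qquad\Lam=\End_\cC(T).
\]
By~\eqref{eq:hom} the algebra $\Lam$ is finite dimensional. By tilting theory,
$\RHom(T,-)$ identifies $\cD$ with $\cD^b(\md A)$, the classes of the $T_i$
form a basis of $K_0(\cH)$, and the quiver $Q$ of $A$ has no oriented
cycles; for the last point see~\cite[Lemma~IV.1.10]{Ha}.

\section{The Jacobian presentation}\label{sec:jac}
\subsection{The quiver with potential}
An indecomposable object $X[k]$ with $X\in\cH$ can be an $A$-module only for
$k\in\{0,1\}$. Since $\cH$ is hereditary, we get $\gld A\leq2$, and for
indecomposable $A$-modules $M,M'$
\begin{equation}\label{eq:ext2}
\Ext^2_A(M,M')\neq0\quad\Longrightarrow\quad M\in\cH[1]\text{ and }M'\in\cH.
\end{equation}
Write $A=KQ/I$, composing paths like maps, and choose a minimal set of
relations $\rho\in e_{t(\rho)}\,I\,e_{s(\rho)}$ generating $I$. Let
$\widetilde Q$ be obtained from $Q$ by adding an arrow
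$a_\rho\colon t(\rho)\to s(\rho)$ for each of them, and put
$W=\sum_\rho\rho\,a_\rho$.

The next lemma is known~\cite[Thm.~3.1]{BaKuLe}; here is a short argument.

\begin{lemma}\label{lem:cycles}
The quiver $\widetilde Q$ has no loops and no oriented $2$-cycles.
\end{lemma}

\begin{proof}
As $Q$ is acyclic, the only possibility is a $2$-cycle formed by an arrow of
$Q$ and a new arrow. Arrows and minimal relations are counted by $\Ext^1_A$ and
$\Ext^2_A$ between simple modules, so we would have simples $S,S'$ with
$\Ext^1_A(S,S')\neq0\neq\Ext^2_A(S,S')$. Take a non-split extension
$0\to S'\to M\to S\to0$. Since $S$ and $S'$ have no self-extensions,
$\Ext^2_A(S,S')$ embeds into both $\Ext^2_A(M,S')$ and $\Ext^2_A(S,M)$.
By~\eqref{eq:ext2} the indecomposable module $M$ lies in both $\cH[1]$ and
$\cH$, which is absurd.
\end{proof}

\subsection{The relations}
The first half of the following proof is the description of $\Lam$ as a trivial
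extension and as a tensor algebra, as in~\cite{ABS},
\cite[Thm.~3.1]{ASS} and~\cite[Prop.~4.7]{Am}. For the use of a bimodule
resolution in the second half compare~\cite{GrIy}.

\begin{proposition}\label{prp:jac}
We have $\Lam\cong\cP(\widetilde Q,W)$.
\end{proposition}

\begin{proof}
Since $\gld A\leq2$, the minimal projective bimodule resolution of $A$ has the
form $P=(P_2\to P_1\to P_0)$. By~\cite{BuKi},
\[
P_1=\bigoplus_{\alpha\in Q_1}Ae_{t(\alpha)}\otimes_Ke_{s(\alpha)}A,\qquad
P_2=\bigoplus_\rho Ae_{t(\rho)}\otimes_Ke_{s(\rho)}A,
\]
and if $[\alpha]$, $[\rho]$ denote the obvious generators and
$\rho=\sum_w\kappa_{\rho,w}\,w$ as a combination of paths, the differential is
\begin{equation}\label{eq:diff}
[\rho]\longmapsto\sum_w\kappa_{\rho,w}\sum_{w=u\alpha u'}u\,[\alpha]\,u'.
\end{equation}
Let $P^\vee=\Hom_{A^e}(P,A\otimes_KA)$ be the dual complex of bimodules. Put
$\Theta=P^\vee[2]$, a complex of projective bimodules in degrees $-2,-1,0$, and
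$E=H^0(\Theta)$.

As $A\otimes_KA\cong\Hom_K(DA,A)$, adjunction gives
$P^\vee\cong\Hom_A(DA\otimes_AP,A)$. Hence $-\otimes_AP^\vee$ is
$\RHom_A(DA,-)$, the inverse of the Serre functor of $\cD^b(\md A)$. It follows
that $F\cong-\otimes_A\Theta$. Thus $\Hom_\cD(T,FT)\cong E$ as bimodules, and
\[
E\otimes_AE=H^0(\Theta\otimes_A\Theta)\cong\Hom_\cD(T,\tau^{-2}T[2])=0.
\]
So $\Lam=A\oplus E$ is the tensor algebra of $E$ over $A$.

The bimodule $E$ is the cokernel of $P_1^\vee\to P_2^\vee$. Denote by $a_\rho$
the generator of $P_2^\vee=\bigoplus_\rho Ae_{s(\rho)}\otimes_Ke_{t(\rho)}A$
dual to $[\rho]$. Dualizing interchanges the two tensor factors, so
by~\eqref{eq:diff} the generator dual to $[\alpha]$ is sent to
\[
\sum_{\rho,w}\kappa_{\rho,w}\sum_{w=u\alpha u'}u'a_\rho u=\partial_\alpha W.
\]
Therefore the tensor algebra of $E$ is $K\widetilde Q/J$, where $J$ is
generated by the $\partial_\alpha W$ for $\alpha\in Q_1$ and by the relations
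$\rho=\partial_{a_\rho}W$ of $A$. All arrows are mapped into the nilpotent
ideal $\rad A\oplus E$ of $\Lam$. Hence $J$ contains all sufficiently long
paths, and $K\widetilde Q/J=\cP(\widetilde Q,W)$.
\end{proof}

\section{One-parameter families}\label{sec:fam}
\subsection{Reduction to sheaves of finite length}\label{ssec:red}
For $w\in\RR^2$ put
\[
N(w)=\sum_{i=1}^n\bigl|\det\bigl(w,\nu(T_i)\bigr)\bigr|.
\]
The vectors $\nu(T_i)$ span $\RR^2$, so $N$ is a norm. It takes integer values
on $\ZZ^2$.

Let $V$ be a set of representatives of the primitive vectors of $\ZZ^2$ up to
sign. For $v=(a,b)\in V$, apply Theorem~\ref{thm:LM}\,(a) to a matrix with
first row $(-b,a)$. This gives an autoequivalence $\Phi_v$ of $\cD$ with
\begin{equation}\label{eq:rank}
\rk\Phi_vY=\det\bigl(v,\nu(Y)\bigr)\qquad\text{for all }Y\in\cD.
\end{equation}
Write $\Phi_vT_i\cong Y_i[k_i]$ with $Y_i\in\cH$, and define the sheaf
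$T^v=\bigoplus_i\tau^{k_i}Y_i$. Then $T^v\cong\Phi_vT$ in $\cC$. We fix such an
isomorphism and use it to identify $\End_\cC(T^v)$ with $\Lam$.
By~\eqref{eq:rank} we have $\rk Y_i=|\det(v,\nu(T_i))|$, so that
\[
\rk T^v=N(v).
\]

\begin{lemma}\label{lem:red}
Every indecomposable $\Lam$-module $M$ is isomorphic to $\Hom_\cC(T^v,Z)$ for
some $v\in V$ and some indecomposable sheaf $Z$ of finite length.
\end{lemma}

\begin{proof}
We begin with the usual argument from~\cite{BMR}. A projective presentation of
$M$ is induced by a morphism $T'\to T''$ in $\add T\subset\cC$. Since
$\Hom_\cC(T,T'[1])=0$, its cone $X$ satisfies $M\cong\Hom_\cC(T,X)$. We may
take $X$ to be a sheaf and, passing to a summand, an indecomposable one.

Choose $v\in V$ with $\nu(X)\in\ZZ v$. By~\eqref{eq:rank} the indecomposable
object $\Phi_vX$ has rank zero, so it is a shift of an indecomposable sheaf of
finite length. Thus in $\cC$ it is isomorphic to such a sheaf $Z$, and
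$M\cong\Hom_\cC(\Phi_vT,\Phi_vX)\cong\Hom_\cC(T^v,Z)$.
\end{proof}

\subsection{Ordinary points}

\begin{proposition}\label{prp:ord}
Let $v\in V$ and $l\geq1$. The modules $\Hom_\cC(T^v,Z_{\lam,l})$ with
$\lam\in U$ have dimension $lN(v)$, and they are contained in a single
one-parameter family.
\end{proposition}

\begin{proof}
By~\eqref{eq:hom} the space $\Ext^1_\cH(T^v,T^v)$ is a summand of
$\Hom_\cC(T^v,T^v[1])\cong\Hom_\cC(T,T[1])=0$. Each $Z_{\lam,l}$ has
self-extensions, so none of these sheaves is a summand of $T^v$. This has two
consequences.

First, $\Ext^1_\cH(T^v,\tau^{-1}Z_{\lam,l})\cong D\Hom_\cH(Z_{\lam,l},T^v)=0$.
Hence $\Hom_\cC(T^v,Z_{\lam,l})$ equals $\Hom_\cH(T^v,Z_{\lam,l})$, and $\Lam$
acts on it through the projection $\Lam\to\End_\cH(T^v)$ onto degree zero.

Second, $T^v(U)$ is a free $R$-module of rank $N(v)$. Thus
\[
L=\Hom_R\bigl(T^v(U),R\bigr)
\]
is an $R$-$\Lam$-bimodule via the same projection, and it is free of rank
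$N(v)$ over $R$. By~\eqref{eq:local} we obtain isomorphisms of $\Lam$-modules
\[
\Hom_\cC(T^v,Z_{\lam,l})\cong L/(x-\lam)^lL.
\]

It remains to put this into the required form. Let $L_0\subset L$ be the
$K[x]$-$\Lam$-subbimodule generated by an $R$-basis of $L$. It is finitely
generated and torsion free over $K[x]$, and $L_0[f^{-1}]=L$. So $L_0$ is free
of rank $N(v)$, and $L_0/(x-\lam)^lL_0\cong L/(x-\lam)^lL$ for $\lam\in U$. Now
\[
B_{v,l}=K[x,y]/(x-y)^l\otimes_{K[x]}L_0
\]
is free of rank $lN(v)$ over $K[y]$, and
$B_{v,l}/(y-\lam)B_{v,l}\cong L_0/(x-\lam)^lL_0$.
\end{proof}

\begin{remark}
For the canonical tilting sheaf of type $(2,2,2,2)$ the vectors $\nu(T_i)$ are
$(1,0)$, $(1,2)$ and four times $(1,1)$. So $v=(1,1)$ gives a family of
dimension $N(v)=2$. These are the Kronecker modules on the two new arrows of
$\widetilde Q$. They are not modules over the quotient $A$ of $\Lam$, but they
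are modules over the quotient $\End_\cH(T^v)$.
\end{remark}

\subsection{Exceptional points}
Put $c=2\sqrt{\dim\Lam}$.

\begin{lemma}\label{lem:exc}
Let $v\in V$, let $Z$ be an indecomposable sheaf of finite length $l$, and let
$d=\dim\Hom_\cC(T^v,Z)$. Then $lN(v)\leq6d+15c$.
\end{lemma}

\begin{proof}
We have $\bil{T^v,T^v}\leq\dim\Lam$ and $\bil{Z,Z}\leq1$. By
Theorem~\ref{thm:LM}\,(b) the Cauchy--Schwarz inequality holds for the
symmetrized Euler form, so
\[
\bigl|\bil{T^v,Z}-\bil{T^v,\tau Z}\bigr|
=\bigl|\bil{T^v,Z}+\bil{Z,T^v}\bigr|\leq c.
\]
The same holds for each $\tau^jZ$ in place of $Z$. Since $\bil{T^v,Z}\leq d$,
we get $\bil{T^v,\tau^jZ}\leq d+jc$ for $j\geq0$. If $m\leq6$ is the weight of
the support of $Z$, then~\eqref{eq:tube} gives
$lN(v)\leq\sum_{j=0}^{m-1}(d+jc)\leq6d+15c$.
\end{proof}

\subsection{Lattice points}

\begin{lemma}\label{lem:count}
For each integer $d\geq1$ there are at most $2d$ pairs
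$(v,l)\in V\times\ZZ_{>0}$ with $lN(v)=d$.
\end{lemma}

\begin{proof}
These pairs correspond, via $w=lv$, to the vectors $w\in\ZZ^2$ with $N(w)=d$,
taken up to sign. Number the summands of $T$ so that $\nu(T_1)$ and $\nu(T_2)$
are linearly independent. The linear automorphism
$w\mapsto\bigl(\det(w,\nu(T_1)),\det(w,\nu(T_2))\bigr)$ of $\RR^2$ maps $\ZZ^2$
into itself, and it maps the ball $\{N\leq d\}$ onto a convex polygon contained
in the square $|\xi|+|\eta|\leq d$. Measure lengths in the maximum norm. The
square has perimeter $4d$. Cutting off a half-plane from a convex polygon does
not increase its perimeter, so our polygon has perimeter at most $4d$. Distinct
lattice points have distance at least $1$, so at most $4d$ of them lie on its
boundary.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
The algebra $\Lam$ is finite dimensional by~\eqref{eq:hom}. It is a Jacobian
algebra by Lemma~\ref{lem:cycles} and Proposition~\ref{prp:jac}.

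Let $M$ be an indecomposable $\Lam$-module of dimension $d$. By
Lemma~\ref{lem:red} we have $M\cong\Hom_\cC(T^v,Z)$ with $v\in V$ and $Z$
indecomposable of finite length $l$.

If $Z$ is supported at an ordinary point, then by Proposition~\ref{prp:ord} we
have $lN(v)=d$, and $M$ is contained in the family $B_{v,l}$. By
Lemma~\ref{lem:count} there are at most $2d$ such families.

If $Z$ is supported at an exceptional point, then
$lN(v)\leq d':=\lfloor6d+15c\rfloor$ by Lemma~\ref{lem:exc}. By
Lemma~\ref{lem:count} this leaves at most $\sum_{k=1}^{d'}2k=d'(d'+1)$ pairs
$(v,l)$, and for each $l$ there are at most $11$ choices for $Z$. So this case
accounts for at most $11\,d'(d'+1)=O(d^2)$ isomorphism classes. \qed

\end{document}
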